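\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[Planar ferrofluids: global regularity and non-uniqueness]{On the dynamics of planar ferrofluids: Global strong solutions to the Rosensweig system and non-uniqueness of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rosensweig system of ferrohydrodynamics in a bounded planar domain, with no diffusion in the magnetization equation. For a saturating magnetization law, such as Langevin's, data of any size with magnetization in $W^{1,p}$, $p>2$, generate a global strong solution, and this is the only weak solution. For the linear law the same holds as long as $\int\norm{m}_{L^\infty}^2dt$ is finite, and for all times if the relaxation time is small enough. The proof rests on a cancellation in the Kelvin force that compensates for the unboundedness of the magnetic field. We then show that, for either law, uniqueness fails for every $p<2$. In a disc and with no applied field, a ferrofluid at rest with a mildly singular radial magnetization can stay at rest, or can start to rotate at any instant of a time interval. In particular, the weak solutions of Nochetto, Trivisa and Weber are not unique, even in two dimensions and under the energy equality.
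\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A ferrofluid is a suspension of magnetic nanoparticles in a viscous liquid. In Rosensweig's description \cite{Ros}, its magnetization is carried by the flow, turned by the spin of the particles, and relaxed towards an equilibrium value set by the magnetic field. None of these mechanisms is smoothing. Much of the mathematical literature therefore adds a diffusion term to the magnetization equation. Nochetto, Trivisa and Weber \cite{NTW} proved that global weak solutions exist without it.

Their theorem does not say whether the initial state determines the motion, or whether regular data remain regular. Both questions matter for computation, since the available error estimates for coupled models without diffusion assume that a regular solution exists \cite{BN,BNS}. This article addresses the two questions in the plane, where the Navier--Stokes equations themselves are well posed and any obstruction must come from the magnetic coupling.

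\subsection{Governing equations}
Let $\Omega\subset\R^2$ be bounded, simply connected and smooth. The unknowns are the velocity $u$, the pressure $\Pi$, the scalar spin $w$, the magnetization $m$ and the magnetic field $h$. We write $z^\perp=(-z_2,z_1)$, $\Curl u=\partial_1u_2-\partial_2u_1$ and $\Curl w=-\nabla^\perp w$. The planar Rosensweig system is
\begin{subequations}\label{eq:sys}
\begin{align}
u_t+(u\cdot\nabla)u-(\nu+\nu_r)\Delta u+\nabla\Pi&=2\nu_r\Curl w+\mu_0(m\cdot\nabla)h,\qquad \Div u=0,\label{eq:u}\\
w_t+u\cdot\nabla w-c_1\Delta w+4\nu_rw&=2\nu_r\Curl u+\mu_0\,m^\perp\cdot h,\label{eq:w}\\
m_t+(u\cdot\nabla)m&=w\,m^\perp-\tfrac1\tau\big(m-\M(h)\big),\label{eq:m}\\
\Curl h&=0,\qquad\Div(h+m)=0,\label{eq:h}
\end{align}
\end{subequations}
with constants $\nu,c_1,\mu_0,\tau>0$ and $\nu_r\ge0$. We assume throughout that the equilibrium magnetization satisfies
\begin{equation}\label{eq:law}
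\M(h)=\chi(|h|)\,h,\qquad \chi\ge0,\qquad \M\in C^1(\R^2;\R^2),\qquad \sup|\nabla\M|<\infty .
\end{equation}
We call the law \emph{saturating} if $\M$ is bounded. The standard law for a ferrofluid \cite{Ros} is Langevin's,
\[
\M(h)=m_s\Big(\coth(\xi|h|)-\frac1{\xi|h|}\Big)\frac h{|h|},\qquad m_s,\xi>0,
\]
which is saturating. Its weak-field approximation is the \emph{linear law} $\M(h)=\kappa_0h$, $\kappa_0>0$, used in \cite{NTW}.

\medskip\noindent{\it Initial and boundary conditions.}
The applied field $h_a$ is smooth on $[0,\infty)\times\overline\Omega$ and divergence free. As in \cite{NTW}, we impose
\begin{equation}\label{eq:bc}
u=0,\quad w=0,\quad (h+m)\cdot n=h_a\cdot n\quad\text{on }\partial\Omega,\qquad (u,w,m)|_{t=0}=(u_0,w_0,m_0).
\end{equation}
Let $V$ be the space of divergence free fields in $H^1_0(\Omega)$. Our regularity results concern data with
\begin{equation}\label{eq:data}
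u_0\in V,\qquad w_0\in H^1_0(\Omega),\qquad m_0\in W^{1,p}(\Omega),\qquad 2<p<\infty.
\end{equation}

When $-\sigma\Delta m$, $\sigma>0$, is added to \eqref{eq:m}, global weak solutions were constructed by Amirat, Hamdache and Murat \cite{AHM}. In $\R^2$, uniqueness and global regularity for that regularized model were proved by Scrobogna \cite{Scr} and by De Anna and Scrobogna \cite{DAS}. Without diffusion, strong solutions are known to exist for short times \cite{AH10} and for small data (see e.g.\ \cite{AH13}), and weak solutions exist globally \cite{NTW}. We are not aware of a regularity theorem for large data and all times. Our first result provides one. Weak and strong solutions are defined in Definition~\ref{def:sol}.

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $\M$ be saturating and let the data satisfy \eqref{eq:data}. Then \eqref{eq:sys}, \eqref{eq:bc} has a strong solution on $[0,\infty)$, and every weak solution with the same data coincides with it.
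\end{theorem}

No smallness is required of the data, the applied field or the material constants. Theorem~\ref{thm:global} follows from a statement that holds for every law, including the linear one.

\begin{theorem}[Continuation and uniqueness]\label{thm:crit}
Assume \eqref{eq:law} and \eqref{eq:data}. There is a strong solution on a maximal interval $[0,T^*)$, and every weak solution with the same data coincides with it for $t<T^*$. If $T^*<\infty$, then
\[
\int_0^{T^*}\norm{m(t)}_{L^\infty(\Omega)}^2\,dt=\infty .
\]
\end{theorem}

\begin{remark}
The linear law is physically meaningful only while $|m|$ stays below the saturation value. By Theorem~\ref{thm:crit}, no singularity can form in that regime.
\end{remark}

The strategy is to bound $\norm{\nabla u}_{L^\infty}$ by the first power of $L=\log(e+\norm m_{W^{1,p}})$, as in \cite{BKM}. Logarithmic estimates of this kind give global regularity for planar polymer models without boundaries in which the added stress is bounded \cite{CM,CS}. Here the stress is $(m+h)\otimes h$, and it is not bounded when $m$ is, because $h$ is a singular integral of $m$. A direct estimate gives $L^3$ instead of $L$, which does not exclude blow-up.

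The two extra logarithms are removed by a cancellation. Up to a gradient, the Kelvin force is unchanged when constant vectors are subtracted from $m+h$ and from $h$. We subtract a different constant at each scale, so that only the mean oscillation of $h$ matters, and this oscillation is controlled by $\norm m_{L^\infty}$ (Proposition~\ref{prop:log}). The curl of the Kelvin force is a von K\'arm\'an bracket, and the estimate is a relative of the sharp regularity of the Airy stress function \cite{FHLT}. To apply it in the presence of inertia and of a boundary, we subtract a stationary Stokes flow from $u$, in the spirit of the effective viscous flux \cite{Hoff}.

\subsection{Relaxation time and the linear law}
In applications $\tau$ is very small, and the limit $\tau\to0$ of weak solutions was identified in \cite{NTW}. In this regime the linear law also yields global strong solutions. The initial magnetization need not be close to equilibrium.

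\begin{theorem}[Fast relaxation]\label{thm:tau}
Let $\M(h)=\kappa_0h$. Assume \eqref{eq:data}, $u_0\in W^{2,p}(\Omega)$, and that $h_a,\partial_th_a\in L^\infty(0,\infty;W^{1,p}(\Omega))$. Then there is $\tau_0>0$, depending on the data, such that $T^*=\infty$ for all $\tau\le\tau_0$.
\end{theorem}

\subsection{Loss of uniqueness}
For the linear law and $h_a=0$, the weak solutions of \cite{NTW} satisfy
\begin{multline}\label{eq:energy}
\frac12\int_\Omega\Big(|u|^2+w^2+\frac{\mu_0}{\kappa_0}|m|^2+\mu_0|h|^2\Big)dx\,\bigg|_0^t\\
+\int_0^t\!\!\int_\Omega\Big(\nu|\nabla u|^2+c_1|\nabla w|^2+\nu_r|\Curl u-2w|^2+\frac{\mu_0}{\tau\kappa_0}|m-\kappa_0h|^2\Big)dx\,ds\le0 .
\end{multline}
Our second main result shows that they are not determined by their initial data.

\begin{theorem}[Non-uniqueness]\label{thm:nonuniq}
Let $\Omega$ be the unit disc, let $h_a=0$, and assume \eqref{eq:law}. For $a>0$ and $0<\alpha\le\frac1{10}$, take
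\[
u_0=0,\qquad w_0=0,\qquad m_0(x)=a\,\frac{x}{|x|^{1+\alpha}} .
\]
Then there is a global weak solution with $u\equiv0$ and $w\equiv0$. Moreover, there is $t_*>0$ such that for each $s\in[0,t_*]$ there is a global weak solution with
\[
u=0,\ w=0\ \text{ on }[0,s],\qquad u\not\equiv0\ \text{ on }(s,s')\times\Omega\quad\text{for every }s'>s .
\]
All these solutions satisfy $|m|\le|m_0|$. For the linear law they satisfy \eqref{eq:energy} with equality.
\end{theorem}

\begin{remark}
The datum lies in $L^q$ for $q<2/\alpha$ and in $W^{1,q}$ for $q<2/(1+\alpha)$, and $a$ and $\alpha$ may be arbitrarily small. Hence the condition $p>2$ in Theorems~\ref{thm:global} and~\ref{thm:crit} cannot be replaced by any $p<2$, and no finite Lebesgue norm of $m$ guarantees uniqueness. Extending the solutions independently of $x_3$ gives non-uniqueness for the three-dimensional system in a periodic cylinder.
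\end{remark}

A radial magnetization has $h=-m$. It is an unstable equilibrium, with growth rate of order $|m|^2$, and this rate is infinite at the origin. The idea that an infinitely fast instability destroys uniqueness goes back to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vis}; see \cite{ABC,HWY} for the Navier--Stokes equations. Our proof uses no external force and no spectral analysis. We follow a nonlinear front, behind which the fluid has turned, and show that it leaves the origin in finite time.

Some questions remain open. We do not decide whether $T^*<\infty$ can occur for the linear law when $\tau$ is not small. Nor do we decide uniqueness when $m_0$ is only bounded or only in $H^1$.

\subsection{Outline of this article}
Section~\ref{sec:prelim} contains the definitions and auxiliary estimates. Theorems~\ref{thm:global} and~\ref{thm:crit} are proved in Section~\ref{sec:global}, Theorem~\ref{thm:tau} in Section~\ref{sec:tau}, and Theorem~\ref{thm:nonuniq} in Section~\ref{sec:nonuniq}. Local existence is proved in Appendix~\ref{app:local}.

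\section{Preliminaries}\label{sec:prelim}
We write $\norm\cdot_q$ for the norm of $L^q(\Omega)$ and $\norm\cdot_{k,q}$ for that of $W^{k,q}(\Omega)$, with $\norm z_{1,q}=\norm z_q+\norm{\nabla z}_q$. We abbreviate $L^r(0,T;X)$ by $L^rX$, and set $\bar\nu=\nu+\nu_r$ and $D_t=\partial_t+u\cdot\nabla$. Let $Q$ be the orthogonal projection of $L^2(\Omega;\R^2)$ onto gradients, let $P=I-Q$, and let $A=-P\Delta$ be the Stokes operator. We use the following classical facts for $1<q<\infty$ \cite{Gal,Gig,GS}.
\begin{itemize}
\item $P$ and $Q$ are bounded on $L^q$ and on $W^{1,q}$.
\item $\norm v_{2,q}\le C\norm{Av}_q$, and $\norm v_{1,q}\le C\norm S_q$ if $Av=P\Div S$.
\item $-A$ generates a bounded analytic semigroup on $PL^q$ and has maximal $L^2L^q$ regularity.
\end{itemize}
Together with the Gagliardo--Nirenberg inequality, they give
\begin{equation}\label{eq:semigroup}
\norm{\nabla e^{-t\bar\nu A}Pf}_\infty\le Ct^{-\frac12-\frac1p}\norm f_p,\qquad p>2 .
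\end{equation}

Equations \eqref{eq:h} and the boundary condition for $h$ amount to
\begin{equation}\label{eq:hb}
h=Q(h_a-m),\qquad b:=m+h=h_a+P(m-h_a).
\end{equation}
As observed in \cite{NTW}, the Kelvin force $(m\cdot\nabla)h$ differs by the gradient of $|h|^2/2$ from $(b\cdot\nabla)h=\Div(b\otimes h)$.

\begin{definition}\label{def:sol}
A \emph{weak solution} on $[0,T]$ is a triple $(u,w,m)$, weakly continuous from $[0,T]$ to $L^2$, with $u\in L^2V$ and $w\in L^2H^1_0$, which attains the initial data and solves \eqref{eq:u}--\eqref{eq:m} in the sense of distributions. Here $h$ is given by \eqref{eq:hb}, the Kelvin force is read as $\mu_0\Div(b\otimes h)$, and \eqref{eq:u} is tested with divergence free fields. The solution is \emph{strong} if also
\[
u,w\in\mathcal X_T:=H^1(0,T;L^2)\cap L^2H^2,\qquad \nabla u\in L^1L^\infty,\qquad m\in C([0,T];W^{1,p}).
\]
A solution on $[0,T^*)$ is a solution on $[0,T]$ for every $T<T^*$.
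\end{definition}

For the linear law, the weak solutions of \cite{NTW} are those that also satisfy the energy inequality. Our uniqueness statements do not need that inequality.

\subsection{Auxiliary results}
The first lemma is a variant of the renormalization argument in \cite[Section 3.2]{NTW}.

\begin{lemma}\label{lem:transport}
Let $u\in L^2V$, $w\in L^2L^2$, $f\in L^1L^2$ and $z_0\in L^2$. The problem $D_tz=wz^\perp-z/\tau+f$, $z(0)=z_0$, has exactly one distributional solution that is weakly continuous in $L^2$. For $2\le q\le\infty$,
\begin{equation}\label{eq:Lq}
\norm{z(t)}_q\le e^{-t/\tau}\norm{z_0}_q+\int_0^te^{-(t-s)/\tau}\norm{f(s)}_q\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Existence follows by smoothing the coefficients and taking weak limits. By linearity, it remains to prove \eqref{eq:Lq} for an arbitrary solution. Multiplying by $e^{t/\tau}$ removes the damping. By Hardy's inequality $u/\operatorname{dist}(\cdot,\partial\Omega)\in L^2L^2$, so a cutoff argument shows that the extensions by zero solve the equation in $\R^2$.

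Let $q<\infty$, and let $\beta_k(s)=s^q$ for $s\le k$, continued affinely as a $C^1$ function. Mollify the equation in space and multiply by the bounded gradient of $z\mapsto\beta_k(|z|)$. The commutator tends to zero in $L^1$ by the DiPerna--Lions lemma \cite{DL}, and the rotation term disappears in the limit because $z\cdot z^\perp=0$. Since $\beta_k'\le q\beta_k^{1-1/q}$, we get
\[
\frac d{dt}\int_\Omega\beta_k(|z|)\,dx\le q\norm f_q\Big(\int_\Omega\beta_k(|z|)\,dx\Big)^{1-1/q}.
\]
Integrate and let $k\to\infty$. The case $q=\infty$ follows by letting $q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:allq}
Let $2\le q<\infty$ and $m_0\in L^q$. Every weak solution on $[0,T]$ satisfies $\norm m_{L^\infty L^q}\le C(1+\norm{m_0}_q)$, where $C$ is independent of $u$ and $w$ and stays bounded for bounded $T$.
\end{lemma}

\begin{proof}
Keep $u,w$ fixed. Set $m^0=0$, and let $m^{n+1}$ be given by Lemma~\ref{lem:transport} with $z_0=m_0$ and $f=\M(Q(h_a-m^n))/\tau$. Then
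\[
\norm{m^{n+1}(t)}_q\le\norm{m_0}_q+C\int_0^t(1+\norm{m^n}_q)\,ds,\qquad \norm{(m^{n+1}-m)(t)}_2\le C\int_0^t\norm{m^n-m}_2\,ds .
\]
So $1+\norm{m^n(t)}_q\le(1+\norm{m_0}_q)e^{Ct}$ for all $n$, and $m^n\to m$ in $L^\infty L^2$.
\end{proof}

We also recall the classical theory for Lipschitz velocities. Let $u\in L^1(V\cap W^{1,\infty})$, $f\in L^1W^{1,p}$ and $z(0)\in W^{1,p}$. Then the solution of $D_tz+\lambda z=f$ belongs to $C([0,T];W^{1,p})$, and
\begin{equation}\label{eq:W1p}
\frac d{dt}\norm z_{1,p}\le(\norm{\nabla u}_\infty-\lambda)\norm z_{1,p}+\norm f_{1,p}.
\end{equation}
Since $W^{1,p}$ is an algebra, a term $wz^\perp$ with $w\in L^1W^{1,p}$ may be included in $f$.

Finally, consider the micropolar system with a given force $F\in L^2V'$ and torque $g\in L^2L^2$,
\begin{equation}\label{eq:micro}
\begin{aligned}
u_t+\bar\nu Au&=P\big(F-(u\cdot\nabla)u+2\nu_r\Curl w\big),\\
w_t-c_1\Delta w&=g-u\cdot\nabla w-4\nu_rw+2\nu_r\Curl u .
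\end{aligned}
\end{equation}
As for the planar Navier--Stokes equations (see \cite{Luk}), it has a unique weak solution, with $u_t\in L^2V'$, $w_t\in L^2H^{-1}$ and
\begin{equation}\label{eq:microenergy}
\frac12\frac d{dt}\big(\norm u_2^2+\norm w_2^2\big)+\nu\norm{\nabla u}_2^2+c_1\norm{\nabla w}_2^2+\nu_r\norm{\Curl u-2w}_2^2=\langle F,u\rangle+\int_\Omega gw\,dx .
\end{equation}
If $F\in L^2L^2$, $u_0\in V$ and $w_0\in H^1_0$, then $u,w\in\mathcal X_T$.

\begin{lemma}\label{lem:micro}
Let $u,w\in\mathcal X_T$ solve \eqref{eq:micro}. Let $U\in\mathcal X_T\cap L^2V$, and suppose that $v=u-U$ satisfies
\begin{equation}\label{eq:v}
v_t+\bar\nu Av=P\big(f-(u\cdot\nabla)u+2\nu_r\Curl w\big).
\end{equation}
Let $K$ be an upper bound for
\[
T+\norm{(u_0,w_0)}_{1,2}+\norm{(u,w)}_{L^\infty L^2\cap L^2H^1}+\norm U_{L^\infty W^{1,2p}}+\norm f_{L^2L^p}+\norm g_{L^2L^2}.
\]
Then
\[
\norm{(v,w)}_{L^\infty H^1\cap L^2H^2}+\norm{v_t+\bar\nu Av}_{L^2L^p}\le C(K),\qquad\int_0^T\norm{\nabla v}_\infty\,dt\le C(K)\,T^{\frac12-\frac1p}.
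\]
\end{lemma}

\begin{proof}
Test \eqref{eq:v} with $Av$ and the equation for $w$ with $-\Delta w$. The inequalities of Ladyzhenskaya and Young give
\begin{multline*}
\frac d{dt}\big(\norm{\nabla v}_2^2+\norm{\nabla w}_2^2\big)+\bar\nu\norm{Av}_2^2+c_1\norm{\Delta w}_2^2\le C\norm u_4^4\big(\norm{\nabla v}_2^2+\norm{\nabla w}_2^2\big)\\
+C\big(\norm f_2^2+\norm g_2^2+\norm{\nabla u}_2^2+\norm{\nabla w}_2^2+\norm u_4^2\norm{\nabla U}_4^2\big).
\end{multline*}
Since $u$ is bounded in $L^4L^4$, Gr\"onwall's inequality bounds $(v,w)$ in $L^\infty H^1\cap L^2H^2$. Hence $u$ is bounded in $L^\infty L^{2p}$, and $\nabla u$, $\nabla w$ are bounded in $L^2L^{2p}$. This bounds the right side of \eqref{eq:v} in $L^2L^p$. The last estimate follows from Duhamel's formula and \eqref{eq:semigroup}, since $\frac12+\frac1p<1$.
\end{proof}

\section{Existence of global strong solutions}\label{sec:global}
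Given $m$, with $h$ and $b$ as in \eqref{eq:hb}, let $U\in V$ be the stationary flow driven by the Kelvin force:
\begin{equation}\label{eq:U}
\bar\nu AU=\mu_0P\big((b\cdot\nabla)h\big).
\end{equation}
We show that $\nabla U$ obeys a logarithmic bound, and that $U_t$ can be estimated with no derivatives of $m$.

\subsection{The logarithmic estimate}
We first record that $Q$ maps bounded fields to fields of bounded mean oscillation, up to the boundary.

\begin{lemma}\label{lem:osc}
For $f\in L^\infty(\Omega;\R^2)$, $x\in\Omega$ and $r>0$, there is $c\in\R^2$ with
\[
\norm{Qf-c}_{L^2(\Omega\cap B_r(x))}\le C(\Omega)\,r\,\norm f_\infty .
\]
\end{lemma}

\begin{proof}
There is $L=L(\Omega)$ such that any two points of $\Omega\cap B_r(x)$ are joined in $\Omega$ by a path of length at most $Lr$. Let $f_1$ be the restriction of $f$ to $B_{2(L+1)r}(x)$, and let $f_2=f-f_1$. Then $\norm{Qf_1}_2\le\norm{f_1}_2\le Cr\norm f_\infty$.

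Let $\Phi$ map $\Omega$ conformally onto the unit disc; it extends to a smooth diffeomorphism of the closures. By conformal invariance of the Neumann problem,
\[
Qf_2(y)=\nabla_y\int_\Omega\nabla_zN(y,z)\cdot f_2(z)\,dz,\qquad N=-\frac1{2\pi}\log\big|(\Phi(y)-\Phi(z))(1-\Phi(y)\overline{\Phi(z)})\big| .
\]
Since $|1-\zeta\bar\eta|\ge|\zeta-\eta|$ in the disc, we have $|\nabla_y^2\nabla_zN|\le C|y-z|^{-3}$. Thus $|\nabla Qf_2|\le C\norm f_\infty/r$ in $\Omega\cap B_{(L+1)r}(x)$. So the oscillation of $Qf_2$ on $\Omega\cap B_r(x)$ is at most $C\norm f_\infty$.
\end{proof}

Let $G$ be the Green function of $\Delta^2$ in $\Omega$ with Dirichlet conditions. It is smooth on $\overline\Omega\times\overline\Omega$ off the diagonal, and by Krasovski\u\i's theorem \cite{Kra} (see also \cite{DS} and \cite[Chapter 4]{GGS}),
\begin{equation}\label{eq:green}
|\nabla_x^2\nabla_y^kG(x,y)|\le C(\Omega)\,|x-y|^{-k},\qquad k=1,2 .
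\end{equation}

\begin{proposition}\label{prop:log}
Let $m\in W^{1,p}(\Omega)$, $p>2$. The solution of \eqref{eq:U} satisfies
\[
\norm{\nabla U}_\infty\le C\big(1+\norm m_\infty^2\big)\log\big(e+\norm m_{1,p}\big),
\]
where $C$ depends only on $\Omega$, $p$, $\mu_0/\bar\nu$ and an upper bound for $\norm{h_a}_{1,p}$.
\end{proposition}

\begin{proof}
Put $F=(b\cdot\nabla)h$, so that $\norm F_p\le C(1+\norm m_{1,p})^2$.

\emph{Step 1: the cancellation.} Let $\xi\in H^2_0(\Omega)\cap W^{2,\infty}(\Omega)$ vanish outside $B_r(x)$. For any $c\in\R^2$, the field $(c\cdot\nabla)h=\nabla(c\cdot h)$ is a gradient, so it is orthogonal to $\nabla^\perp\xi$. Since $\Div b=0$, an integration by parts gives
\[
\int_\Omega F\cdot\nabla^\perp\xi\,dy=\int_\Omega\big(((b-c)\cdot\nabla)(h-c)\big)\cdot\nabla^\perp\xi\,dy=-\int_\Omega\big(((b-c)\cdot\nabla)\nabla^\perp\xi\big)\cdot(h-c)\,dy .
\]
Choose $c$ by Lemma~\ref{lem:osc} with $f=h_a-m$, and note that $b-c=m+(h-c)$. This yields
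\begin{equation}\label{eq:null}
\Big|\int_\Omega F\cdot\nabla^\perp\xi\,dy\Big|\le C\big(1+\norm m_\infty^2\big)\,r^2\norm{\nabla^2\xi}_\infty .
\end{equation}

\emph{Step 2: decomposition of the kernel.} Write $U=\nabla^\perp\Psi$ with $\Psi\in H^2_0(\Omega)$. Then $\bar\nu\Delta^2\Psi=-\mu_0\Curl F$. Fix $x\in\Omega$ and indices $i,l$, and set $\gamma(y)=\partial_{x_i}\partial_{x_l}G(x,y)$. We have
\begin{equation}\label{eq:repr}
\partial_i\partial_l\Psi(x)=\frac{\mu_0}{\bar\nu}\int_\Omega F\cdot\nabla^\perp\gamma\,dy ,
\end{equation}
and the integral converges absolutely by \eqref{eq:green}, as $p>2$. Both $\gamma$ and $\nabla\gamma$ vanish on $\partial\Omega$.

Let $r_j=2^{-j}\operatorname{diam}\Omega$. Define $\gamma_j=\gamma(x+(r_j,0))$ if $\overline{B_{2r_j}(x)}\subset\Omega$, and $\gamma_j=0$ otherwise. We claim that
\begin{equation}\label{eq:annulus}
|\gamma(y)-\gamma_j|\le C\qquad\text{for }y\in\Omega\text{ with }r_j\le|y-x|\le2r_j .
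\end{equation}
Indeed, $|\nabla\gamma|\le C/r_j$ outside $B_{r_j}(x)$, which settles the first case. In the second case it suffices to join $y$ to $\partial\Omega$ by a path in $\Omega\setminus B_{r_j}(x)$ of length at most $Cr_j$. If the circle through $y$ centered at $x$ meets $\partial\Omega$, we follow that circle. If not, the disc it bounds lies in $\Omega$, because $\Omega$ is simply connected. We then follow the circle to the segment from $x$ to a nearest boundary point, and move outwards along this segment, whose length is at most $2r_j$. This proves \eqref{eq:annulus}.

Take $\zeta\in C_c^\infty(B_2(0))$ with $\zeta=1$ on $B_1(0)$, and put
\[
\zeta_j(y)=\zeta\Big(\frac{y-x}{r_j}\Big),\qquad \eta_j=\zeta_j\,(\gamma-\gamma_j),\qquad \xi_j=\eta_j-\eta_{j+1}.
\]
Then $\eta_0=\gamma$ in $\Omega$. Each $\xi_j$ is constant near $x$ and vanishes outside $B_{2r_j}(x)$. It belongs to $H^2_0(\Omega)$, because $\zeta_j$ has compact support in $\Omega$ whenever $\gamma_j\ne0$. By \eqref{eq:green} and \eqref{eq:annulus},
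\[
|\nabla^2\xi_j|\le Cr_j^{-2},\qquad |\nabla\eta_j(y)|\le C|x-y|^{-1}\mathbf 1_{B_{2r_j}(x)}(y).
\]

\emph{Step 3: summation.} Insert $\gamma=\sum_{j<J}\xi_j+\eta_J$ in \eqref{eq:repr}. Use \eqref{eq:null} for each $\xi_j$ and H\"older's inequality for $\eta_J$ to get
\[
|\nabla U(x)|\le CJ\big(1+\norm m_\infty^2\big)+C\,2^{-J(1-2/p)}\big(1+\norm m_{1,p}\big)^2 .
\]
It remains to take $J$ equal to a large multiple of $\log(e+\norm m_{1,p})$, rounded up.
\end{proof}

\subsection{The time derivative of $U$}
We write $(\nabla u)^{\!\top}h$ for the vector with components $\sum_ih_i\partial_ju_i$.

\begin{lemma}\label{lem:Ut}
A strong solution on $[0,T]$ satisfies
\begin{equation}\label{eq:Dth}
D_th=Q\big((b\cdot\nabla)u+\partial_th_a-D_tm\big)-P\big((\nabla u)^{\!\top}h\big).
\end{equation}
Moreover $U\in\mathcal X_T$, and for almost every $t$,
\[
\norm U_{1,2p}\le C,\qquad\norm{U_t}_p\le C\big(1+\norm{\nabla u}_2+\norm w_2\big),
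\]
where $C$ depends on the solution only through $\norm m_{L^\infty L^{4p}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:hb}, we have $m_t,h_t,b_t\in L^2L^p$, while $m,h,b\in L^\infty W^{1,p}$. This justifies the computations below and shows that $U\in L^\infty H^2\cap H^1(0,T;V)$. The bound in $W^{1,2p}$ follows from $\norm{b\otimes h}_{2p}\le C$.

The field $D_th+(\nabla u)^{\!\top}h=h_t+\nabla(u\cdot h)$ is a gradient, so $PD_th=-P((\nabla u)^{\!\top}h)$. On the other hand,
\[
D_tb-(b\cdot\nabla)u-\partial_th_a=\partial_t(b-h_a)+\nabla^\perp(u_1b_2-u_2b_1).
\]
The right side is annihilated by $Q$, by \eqref{eq:hb} and because $u=0$ on $\partial\Omega$. Since $D_th=D_tb-D_tm$, we obtain \eqref{eq:Dth}. Let $\frac1s=\frac12+\frac1{2p}$. From \eqref{eq:Dth}, \eqref{eq:m} and H\"older's inequality,
\[
\norm{D_th}_s+\norm{D_tb}_s\le C\big(1+\norm{\nabla u}_2+\norm w_2\big).
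\]

Now let $z\in PL^2$ and $\psi=A^{-1}z$. Then $\norm{\nabla^2\psi}_{p'}+\norm{\nabla\psi}_\sigma\le C\norm z_{p'}$, where $\frac1\sigma=\frac12-\frac1p$. We differentiate \eqref{eq:U} in time, write $\partial_t=D_t-u\cdot\nabla$, and integrate the convective part by parts. With summation over repeated indices,
\[
\frac{\bar\nu}{\mu_0}\int_\Omega U_t\cdot z\,dx=-\int_\Omega\partial_t(b_ih_j)\,\partial_i\psi_j\,dx=-\int_\Omega\big(D_t(b_ih_j)\,\partial_i\psi_j+b_ih_j\,u\cdot\nabla\partial_i\psi_j\big)\,dx .
\]
Since $\frac1s+\frac1{2p}+\frac1\sigma=1$, the right side is at most
\[
C\big(\norm{D_tb}_s\norm h_{2p}+\norm b_{2p}\norm{D_th}_s+\norm b_{3p}\norm h_{3p}\norm u_{3p}\big)\norm z_{p'}.
\]
As $\norm u_{3p}\le C\norm{\nabla u}_2$, the claim follows by duality.
\end{proof}

\subsection{Stability}
Given a field $\tilde m$, define $\tilde h$ and $\tilde b$ by \eqref{eq:hb}. The \emph{system with input $\tilde m$} consists of \eqref{eq:micro} with $F=\mu_0\Div(\tilde b\otimes\tilde h)$ and $g=\mu_0\tilde m^\perp\cdot\tilde h$, together with
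\begin{equation}\label{eq:frozen}
D_tm=wm^\perp-\tfrac1\tau\big(m-\M(\tilde h)\big).
\end{equation}
Solutions of \eqref{eq:sys} correspond to $m=\tilde m$. Fix $s\in(2,p)$ and let $q=2s/(s-2)$.

\begin{lemma}\label{lem:stab}
For $i=1,2$, let $(u_i,w_i,m_i)$ be weak solutions on $[0,T]$ of the systems with inputs $\tilde m_i\in L^\infty L^q\cap L^\infty L^s$, with the same initial data. Suppose that $m_2\in L^\infty W^{1,p}$. Then
\[
\norm{(m_1-m_2)(t)}_s^2\le Ct\int_0^t\norm{\tilde m_1-\tilde m_2}_s^2\,dt',
\]
where $C$ depends on upper bounds for $T$, $\norm{\tilde m_i}_{L^\infty L^q}$, $\norm{m_2}_{L^\infty W^{1,p}}$ and $\norm{(u_2,w_2)}_{L^2H^1}$.
\end{lemma}

\begin{proof}
Let $\delta$ denote differences. By H\"older's inequality, the differences of the stresses and of the torques are at most $C\norm{\delta\tilde m}_s$ in $L^2$. We test the equations for $\delta u$ and $\delta w$ with $\delta u$ and $\delta w$. Ladyzhenskaya's inequality gives, for $y=\norm{\delta u}_2^2+\norm{\delta w}_2^2$,
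\[
y'+\nu\norm{\nabla\delta u}_2^2+c_1\norm{\nabla\delta w}_2^2\le C\big(\norm{\nabla u_2}_2^2+\norm{\nabla w_2}_2^2\big)y+C\norm{\delta\tilde m}_s^2 .
\]
Hence $\int_0^t(\norm{\nabla\delta u}_2^2+\norm{\nabla\delta w}_2^2)\le C\int_0^t\norm{\delta\tilde m}_s^2$. Next, $\delta m$ solves the equation of Lemma~\ref{lem:transport} with coefficients $u_1,w_1$, zero initial datum, and
\[
f=-(\delta u\cdot\nabla)m_2+\delta w\,m_2^\perp+\tfrac1\tau\big(\M(\tilde h_1)-\M(\tilde h_2)\big).
\]
Since $s<p$ and $H^1$ embeds in every $L^r$ with $r<\infty$, we have $\norm f_s\le C(\norm{\nabla\delta u}_2+\norm{\nabla\delta w}_2+\norm{\delta\tilde m}_s)$. Now apply \eqref{eq:Lq} and the Cauchy--Schwarz inequality in time.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:global} and~\ref{thm:crit}}
We begin with Theorem~\ref{thm:crit}. Since $m_0\in L^\infty$, Lemma~\ref{lem:allq} shows that every weak solution has $m\in L^\infty L^q$ for all finite $q$. We may therefore compare a weak and a strong solution by Lemma~\ref{lem:stab}, with $\tilde m_i=m_i$. By Gr\"onwall's inequality their magnetizations agree, and then so do their velocities and spins. Together with Proposition~\ref{prop:local}, this gives a unique maximal strong solution.

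Suppose that $T^*<\infty$ and $\int_0^{T^*}\norm m_\infty^2dt<\infty$. The following bounds are uniform on $[0,T^*)$. By Lemma~\ref{lem:allq}, the fields $m,h,b$ are bounded in $L^\infty L^{4p}$. By \eqref{eq:microenergy}, $u$ and $w$ are then bounded in $L^\infty L^2\cap L^2H^1$. By Lemma~\ref{lem:Ut}, $U$ is bounded in $L^\infty W^{1,2p}$ and $U_t$ in $L^2L^p$. The field $v=u-U$ solves \eqref{eq:v} with $f=-U_t$. Hence Lemma~\ref{lem:micro} gives
\[
\sup_{t<T^*}\big(\norm u_{1,2}+\norm w_{1,2}\big)+\int_0^{T^*}\big(\norm{\nabla v}_\infty+\norm w_{1,p}\big)\,dt<\infty .
\]
Let $y=e+\norm m_{1,p}$, and note that $\norm{\M(h)}_{1,p}\le Cy$. From \eqref{eq:W1p} and Proposition~\ref{prop:log},
\[
\frac d{dt}\log y\le C\big(\norm{\nabla v}_\infty+\norm w_{1,p}\big)+C\big(1+\norm m_\infty^2\big)\log y .
\]
So $y$ is bounded on $[0,T^*)$. Proposition~\ref{prop:local} now extends the solution beyond $T^*$, a contradiction. This proves Theorem~\ref{thm:crit}.

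If $\M$ is bounded, then \eqref{eq:Lq} with $q=\infty$ gives $\norm{m(t)}_\infty\le\max\{\norm{m_0}_\infty,\sup|\M|\}$. Thus $T^*=\infty$, which proves Theorem~\ref{thm:global}.\qed

\section{The linear law with small relaxation time}\label{sec:tau}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Let $\tau\le1$. All constants in this proof are independent of $\tau$ and of time. By Lemma~\ref{lem:micro} with $U=0$ and maximal regularity, $u\in L^2(0,T;W^{2,p})$ for $T<T^*$. Inserting \eqref{eq:m} and $Qm=Qh_a-h$ in \eqref{eq:Dth}, we find
\begin{align*}
D_th+\frac{1+\kappa_0}\tau\,h&=\frac1\tau Qh_a+Q\big((b\cdot\nabla)u+\partial_th_a-wm^\perp\big)-P\big((\nabla u)^{\!\top}h\big),\\
D_tm+\frac1\tau\,m&=\frac{\kappa_0}\tau\,h+wm^\perp .
\end{align*}
Apply \eqref{eq:W1p} to both equations and add. For $Y=\norm m_{1,p}+\norm h_{1,p}$ we obtain
\begin{equation}\label{eq:Y}
Y'\le\Big(\Gamma-\frac1\tau\Big)Y+\frac{C_0}\tau,\qquad\Gamma=C\big(\norm u_{2,p}+\norm w_{1,p}\big),
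\end{equation}
where $C_0\ge1$ is determined by $h_a$, $\Omega$ and $p$.

Let $R=2(Y(0)+2C_0)$, and suppose that $Y\le R$ on $[0,T]$. The Kelvin force and the torque are then bounded in $L^p$ in terms of $R$. By \eqref{eq:microenergy} and Poincar\'e's inequality, $(u,w)$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)$, uniformly over intervals $I\subset[0,T]$ of length at most $1$. So each unit interval contains a time at which the $H^1$ norm is controlled. Starting from such a time, or from $t=0$, Lemma~\ref{lem:micro} with $U=0$ bounds $w$ in $L^2(I;H^2)$ and $u_t+\bar\nu Au$ in $L^2(I;L^p)$, uniformly in $I$. Maximal regularity, with a cutoff in time for intervals away from $t=0$, gives
\[
\int_I\Gamma^2\,dt\le K,
\]
where $K$ depends on $R$ and the data but not on $I$, $T$ or $\tau$.

Assume $\tau K\le\frac14$. Since $\Gamma\le\frac1{4\tau}+\tau\Gamma^2$, for $0\le t'\le t\le T$ we have
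\[
\int_{t'}^t\Big(\Gamma-\frac1\tau\Big)\le-\frac{3(t-t')}{4\tau}+\tau K(1+t-t')\le\frac14-\frac{t-t'}{2\tau}.
\]
Then \eqref{eq:Y} gives $Y\le e^{1/4}(Y(0)+2C_0)<R$ on $[0,T]$. By continuity, $Y\le R$ on $[0,T^*)$. Theorem~\ref{thm:crit} shows that $T^*=\infty$.
\end{proof}

\section{Non-uniqueness of weak solutions}\label{sec:nonuniq}
In this section $\Omega$ is the unit disc, $h_a=0$ and $0<\alpha\le\frac1{10}$. We write $r=|x|$, $e_r=x/r$ and $e_\theta=e_r^\perp$.

\subsection{Rotationally symmetric solutions}
The system commutes with rotations. A rotationally symmetric solution has the form
\[
u=r\,\omega(r,t)\,e_\theta,\qquad w=w(r,t),\qquad m=z_1(r,t)\,e_r+z_2(r,t)\,e_\theta .
\]
The radial part of $m$ is a gradient, and the azimuthal part lies in the range of $P$. Hence
\[
h=-z_1e_r,\quad b=z_2e_\theta,\quad (u\cdot\nabla)m=\omega m^\perp,\quad m^\perp\cdot h=z_1z_2,\quad (b\cdot\nabla)h=-\frac{z_1z_2}r\,e_\theta .
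\]
Equation \eqref{eq:m} becomes an ordinary differential equation at each radius:
\begin{equation}\label{eq:z}
z_t=(w-\omega)z^\perp-\tfrac1\tau\big(z+\chi(|z_1|)(z_1,0)\big).
\end{equation}
Write $z=\rho\,(\cos\frac\vartheta2,\sin\frac\vartheta2)$, so that $z_1z_2=\frac12\rho^2\sin\vartheta$. With $\chi=\chi(|z_1|)$,
\begin{equation}\label{eq:polar}
\rho_t=-\tfrac1\tau\big(1+\chi\cos^2\tfrac\vartheta2\big)\rho,\qquad \vartheta_t=2(w-\omega)+\tfrac\chi\tau\sin\vartheta .
\end{equation}
In particular,
\begin{equation}\label{eq:rho}
e^{-\beta t}\rho(r,0)\le\rho(r,t)\le\rho(r,0),\qquad\beta:=(1+\sup\chi)/\tau .
\end{equation}
The azimuthal component of \eqref{eq:u} is
\begin{equation}\label{eq:omega}
r\omega_t-\bar\nu r^{-2}(r^3\omega_r)_r=-2\nu_rw_r-\frac{\mu_0}{2r}\,\rho^2\sin\vartheta .
\end{equation}

Fix $t_*\in(0,1]$ with $e^{-4\beta t_*}\ge0.99$. Let $\rho_0$ be a locally Lipschitz function on $(0,1]$ with
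\begin{equation}\label{eq:rho0}
e^{-\beta t_*}a\,r^{-\alpha}\le\rho_0(r)\le a\,r^{-\alpha},\qquad|\rho_0'(r)|\le Cr^{-1-\alpha}.
\end{equation}
For small $\delta>0$ we consider the data
\begin{equation}\label{eq:approxdata}
u_0=0,\quad w_0=0,\quad\rho(r,0)=\min\{1,r/\delta\}\,\rho_0(r),\quad\vartheta(r,0)=\vartheta_0(r):=\frac\pi2\min\{1,\delta^2/r^2\}.
\end{equation}
The corresponding magnetization belongs to $W^{1,4}(\Omega)$. The strong solution of Theorem~\ref{thm:crit} is rotationally symmetric by uniqueness. It is global, because $m$ stays bounded by \eqref{eq:rho}. Since $|m|,|h|,|b|\le ar^{-\alpha}$, the stress and the torque are bounded in $L^2$. So \eqref{eq:microenergy} gives, uniformly in $\delta$,
\begin{equation}\label{eq:small}
\norm{u(t)}_2^2+\norm{w(t)}_2^2+\int_0^t\big(\norm{\nabla u}_2^2+\norm{\nabla w}_2^2\big)\,ds\le Ct .
\end{equation}

For small times, $\vartheta$ almost solves a closed scalar equation. Define
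\[
\K f(r)=\frac1{r^2}\int_0^rf(\sigma)\,\sigma\,d\sigma+\int_r^1f(\sigma)\,\frac{d\sigma}\sigma,\qquad \Lambda=\frac{\mu_0\rho^2}{2\bar\nu},\qquad\lambda=\frac{\mu_0a^2}{2\bar\nu}.
\]
By \eqref{eq:rho} and \eqref{eq:rho0}, for $t\le t_*$,
\begin{equation}\label{eq:Lambda}
0\le\Lambda\le\lambda r^{-2\alpha}\quad\text{for }0<r\le1,\qquad\Lambda\ge0.99\,\lambda r^{-2\alpha}\quad\text{for }\delta\le r\le1 .
\end{equation}
Let $\Xi(r,t)=\int_0^t\omega(r,s)\,ds$ be the angle through which the fluid at radius $r$ has turned.

\begin{lemma}\label{lem:reduce}
Let $Z=\vartheta_0+\int_0^t\K[\Lambda\sin\vartheta]\,ds$. There is $C_1$, independent of $\delta$, such that for $t\le t_*$,
\begin{equation}\label{eq:error}
|\vartheta-\vartheta_0+2\Xi|+|\vartheta-Z|\le C_1t^{1/2}\log(e/r).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\int_0^tw\,ds$. By \eqref{eq:small}, $\norm{\nabla W}_2\le Ct$. Since $W$ is radial and vanishes at $r=1$, it follows that $|W|\le Ct\log(e/r)$. Integrating the equation for $\vartheta$ in \eqref{eq:polar} now bounds the first term in \eqref{eq:error}.

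Next, integrate \eqref{eq:omega} in time:
\[
(r^3\Xi_r)_r=r^2k+rS,\qquad k=\frac{r\omega+2\nu_rW_r}{\bar\nu},\qquad S=\int_0^t\Lambda\sin\vartheta\,ds .
\]
We have $\Xi(1,t)=0$. Also $r^3\Xi_r\to0$ as $r\to0$, because $\int_0^tu\,ds$ is Lipschitz. Therefore
\[
-2\Xi=2\int_r^1\frac1{s^3}\int_0^s(\sigma^2k+\sigma S)\,d\sigma\,ds=\K S-\int_0^1\sigma S\,d\sigma+2\int_r^1\frac1{s^3}\int_0^s\sigma^2k\,d\sigma\,ds .
\]
The second term on the right is $O(t)$. By the Cauchy--Schwarz inequality the third is at most $C\norm k_2\log(1/r)$, and $\norm k_2\le Ct^{1/2}$ by \eqref{eq:small}. Since $\K S=Z-\vartheta_0$, the lemma follows.
\end{proof}

\subsection{Propagation of the front}
We show that the level $\vartheta=\pi/2$ moves outwards at a speed that does not degenerate as $\delta\to0$. Behind this front we have no control of the sign of $\sin\vartheta$, so the fluid there may resist the motion. The point is that the torque from the region ahead of the front exceeds the worst possible resistance.

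\begin{proposition}\label{prop:front}
There are $r_*,C_2>0$, independent of $\delta$, with the following property. For each $r\in[\delta,r_*]$ there are $r'\in[r,1]$ and $t\le\min\{C_2r^{2\alpha},t_*\}$ such that $\vartheta(r',t)\ge\pi/2$.
\end{proposition}

\begin{proof}
We use two properties of $Z$. First, \eqref{eq:Lambda} gives
\begin{equation}\label{eq:Zt}
|Z_t|\le\lambda r^{-2\alpha}\Big(\frac1{2-2\alpha}+\frac1{2\alpha}\Big)\le\frac\lambda\alpha\,r^{-2\alpha}.
\end{equation}
Second, $(r^2\K f)_r=2r\int_r^1f\,d\sigma/\sigma$, and $r^2\vartheta_0$ is nondecreasing. Hence, for $r'\le r$,
\begin{equation}\label{eq:mono}
Z(r,t)\ge\Big(\frac{r'}r\Big)^2Z(r',t)-D(r',t),\qquad D(r',t):=\int_0^t\!\!\int_{r'}^1\Lambda\,(\sin\vartheta)_-\,\frac{d\sigma}\sigma\,ds .
\end{equation}
Note that $D(r',t)$ involves only radii larger than $r'$, and is nonincreasing in $r'$.

\emph{Step 1: the induction.} Set
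\[
\eps=10^{-4}\alpha^2,\quad r_k=\delta(1+\eps)^k,\quad E_k=r_k^{\alpha/2},\quad\Delta_k=\frac{200\,\eps}\lambda\,r_{k+1}^{2\alpha},\quad T_k=\sum_{j<k}\Delta_j .
\]
Then $T_k\le Cr_k^{2\alpha}$, with $C$ independent of $\delta$ and $k$. In view of \eqref{eq:error}, we can choose $r_*$, independent of $\delta$, such that $r_k\le r_*$ implies
\begin{equation}\label{eq:choice}
\begin{gathered}
r_{k+1}\le\tfrac1{10},\qquad T_{k+1}\le t_*,\qquad 5E_k\le\eps,\qquad\frac{400\,\eps}\alpha(4E_k)^\alpha<(1+\eps)^{\alpha/2}-1,\\
|\vartheta-Z|\le E_k\quad\text{on }[r_k,1]\times[0,T_{k+1}].
\end{gathered}
\end{equation}
Let $t_k\in[0,\infty]$ be the first time at which $\max_{[r_k,1]}\vartheta\ge\pi/2$. These times are nondecreasing in $k$, and $t_0=0$. We prove that
\begin{equation}\label{eq:ind}
t_k\le T_k,\qquad D(r_k,t_k)\le E_k
\end{equation}
passes from $k$ to $k+1$ whenever $r_k\le r_*$. Since \eqref{eq:ind} holds for $k=0$, the proposition then follows by choosing $k$ with $r_k\le r<r_{k+1}$.

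If $t_{k+1}=t_k$ there is nothing to prove. So assume $t_{k+1}>t_k$, and write
\[
R=r_{k+1},\qquad E=E_k,\qquad I=[t_k,\min\{t_{k+1},t_k+\Delta_k\}].
\]
On $[R,1]\times I$ we have $\vartheta\le\pi/2$. Also $\vartheta(r',t_k)\ge\pi/2$ for some $r'\in[r_k,R)$. By \eqref{eq:mono}, \eqref{eq:choice} and \eqref{eq:ind},
\begin{equation}\label{eq:start}
\vartheta(R,t_k)\ge(1+\eps)^{-2}\Big(\frac\pi2-E\Big)-2E\ge\frac\pi2-\pi\eps-3E .
\end{equation}
By \eqref{eq:Zt}, it follows that for $t\in I$,
\[
\vartheta(R,t)\ge\frac\pi2-\pi\eps-5E-\frac{200\,\eps}\alpha\ge\frac\pi2-\frac{201\,\eps}\alpha\ge1 .
\]

\emph{Step 2: the profile ahead of the front.} We have $D(R,t_k)\le E<E_{k+1}\le2E$. As long as $t\in I$ and $D(R,t)\le E_{k+1}$, inequality \eqref{eq:mono} with $r'=R$ gives
\begin{equation}\label{eq:profile}
\vartheta(r,t)\ge\Big(\frac Rr\Big)^2\Big(\frac\pi2-\frac{201\,\eps}\alpha\Big)-4E,\qquad R\le r\le1 .
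\end{equation}
Thus $(\sin\vartheta)_-\le4E$ on $[R,1]$, and $(\sin\vartheta)_-$ vanishes there unless $r\ge R(4E)^{-1/2}$. Consequently
\[
\partial_tD(R,t)\le\frac{2\lambda}\alpha R^{-2\alpha}E\,(4E)^\alpha,\qquad\text{so}\qquad D(R,t)\le E+\frac{400\,\eps}\alpha E\,(4E)^\alpha<E_{k+1},
\]
by \eqref{eq:choice}. By continuity, both \eqref{eq:profile} and $D(R,t)\le E_{k+1}$ hold on all of $I$.

\emph{Step 3: the torque at the front.} Let $\eta=201\eps/\alpha+4E$, so that $\eta\le0.021\,\alpha$. By \eqref{eq:profile} and $\vartheta\le\pi/2$,
\[
\sin\vartheta(\sigma,t)\ge\sin\Big(\frac{\pi R^2}{2\sigma^2}\Big)-\eta\qquad\text{for }\sigma\in[R,1],\ t\in I .
\]
For $\sigma<R$ we use only $\sin\vartheta\ge-1$. With \eqref{eq:Lambda} and the substitution $y=R^2/\sigma^2$, we find
\[
Z_t(R,t)\ge\frac\lambda2R^{-2\alpha}\Big(0.99\int_{R^2}^1y^{\alpha-1}\sin\frac{\pi y}2\,dy-\frac\eta\alpha-\frac1{1-\alpha}\Big).
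\]
Since $\alpha\le\frac1{10}$, $R\le\frac1{10}$ and $\sin x\ge x-x^3/6$ for $x\ge0$, the integral is at least
\[
\frac{\pi/2}{1.1}-\frac{\pi^3/48}{3.1}-\frac\pi{200}>1.2 .
\]
So the bracket exceeds $1.188-0.021-\frac{10}9>\frac1{20}$, and $Z_t(R,t)\ge\lambda R^{-2\alpha}/40$ on $I$.

If $t_{k+1}>t_k+\Delta_k$, then $Z(R,\cdot)$ increases by at least $5\eps$ over $I$. With \eqref{eq:start}, this gives
\[
\vartheta(R,t_k+\Delta_k)\ge\frac\pi2+(5-\pi)\eps-5E>\frac\pi2,
\]
contrary to the definition of $t_{k+1}$. Hence $t_{k+1}\le t_k+\Delta_k\le T_{k+1}$. In particular $t_{k+1}\in I$, and Step 2 gives $D(r_{k+1},t_{k+1})\le E_{k+1}$. This closes the induction.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:limit}
Let $\rho_0$ satisfy \eqref{eq:rho0}. There is a global, rotationally symmetric weak solution with data $(0,0,\rho_0e_r)$ and $|m|\le\rho_0$, such that $u\not\equiv0$ on $(0,t)\times\Omega$ for every $t>0$.
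\end{proposition}

\begin{proof}
We mark the solutions with data \eqref{eq:approxdata} by a superscript $\delta$. By \eqref{eq:small} and the equations, $(u^\delta,w^\delta)$ is bounded in $L^\infty L^2\cap L^2H^1$ on every $[0,T]$, and its time derivative is bounded in $L^2V'\times L^2H^{-1}$. By the Aubin--Lions lemma, a subsequence converges as $\delta\to0$, weakly in $L^2H^1$ and strongly in $L^2L^2$, for every $T$.

On an interval $[r,1]$ with $r>0$ we have $\norm f_{L^\infty}^2\le C\norm f_{L^2}\norm f_{H^1}$. Hence $\omega^\delta$ and $w^\delta$ converge in $L^2(0,T;C[r,1])$, and $\Xi^\delta$ converges uniformly on $[r,1]\times[0,T]$. For two values $\delta,\delta'$, equation \eqref{eq:z} gives
\[
\partial_t|z^\delta-z^{\delta'}|\le\rho_0\big(|w^\delta-w^{\delta'}|+|\omega^\delta-\omega^{\delta'}|\big)+C|z^\delta-z^{\delta'}| .
\]
So $z^\delta$ also converges uniformly on $[r,1]\times[0,T]$. Since $|z^\delta|\le\rho_0\le ar^{-\alpha}$, the fields $m^\delta$ and $h^\delta$ converge in $C([0,T];L^4)$. We can therefore pass to the limit in every term. The limit is a weak solution with data $(0,0,\rho_0e_r)$.

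Fix a small $r>0$ and let $\delta\le r/10$. At the point $(r',t)$ of Proposition~\ref{prop:front}, estimate \eqref{eq:error} gives
\[
-2\Xi^\delta(r',t)\ge\frac\pi2-\frac\pi{200}-Cr^\alpha\log(e/r)\ge1 .
\]
By uniform convergence, the minimum of $\Xi$ over $[r,1]\times[0,C_2r^{2\alpha}]$ is at most $-\frac12$. Thus $u$ does not vanish identically on $(0,C_2r^{2\alpha})\times\Omega$, for any small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniq}]
Let $\bar\rho$ solve $\bar\rho_t=-(1+\chi(\bar\rho))\bar\rho/\tau$ with $\bar\rho(r,0)=ar^{-\alpha}$. Then $u=0$, $w=0$, $m=\bar\rho e_r$ is a weak solution, because $h=-m$ makes both the stress and the torque vanish.

For $s\in[0,t_*]$, the function $\rho_0=\bar\rho(\cdot,s)$ satisfies \eqref{eq:rho0}. This follows from \eqref{eq:rho} and from the Lipschitz dependence of $\bar\rho$ on its initial value. We follow the solution at rest up to time $s$, and continue with the solution of Proposition~\ref{prop:limit}. The result is a weak solution with the stated properties.

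Finally, let $\M(h)=\kappa_0h$. All these solutions have stress and torque in $L^\infty L^2$. They therefore satisfy \eqref{eq:microenergy}, whose right side equals $\mu_0\int_\Omega(w-\omega)z_1z_2\,dx$. On the other hand, \eqref{eq:z} gives, at each $r>0$,
\[
\frac{\mu_0}2\,\partial_t\Big(\frac{|m|^2}{\kappa_0}+|h|^2\Big)=-\mu_0(w-\omega)z_1z_2-\frac{\mu_0}{\tau\kappa_0}|m-\kappa_0h|^2 .
\]
Integrating and adding, we obtain \eqref{eq:energy} with equality.
\end{proof}

\appendix
\section{Local existence of strong solutions}\label{app:local}
Local strong solutions were constructed for the linear law in \cite{AH10}. We need the general law \eqref{eq:law} and the data \eqref{eq:data}, so we include a proof.

\begin{proposition}\label{prop:local}
Assume \eqref{eq:law} and \eqref{eq:data}. Then there is a strong solution on some interval $[0,T]$. The time $T>0$ depends on the data only through upper bounds for $\norm{u_0}_{1,2}$, $\norm{w_0}_{1,2}$, $\norm{m_0}_{1,p}$ and $\sup_{t\le1}\norm{h_a}_{1,p}$.
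\end{proposition}

\begin{proof}
Let $R=2\norm{m_0}_{1,p}+1$, $T\le1$ and $s\in(2,p)$. The set
\[
\mathcal B=\big\{\tilde m\in C([0,T];L^s):\ \norm{\tilde m(t)}_{1,p}\le R\text{ for all }t\big\}
\]
is closed in $C([0,T];L^s)$. For $\tilde m\in\mathcal B$ we solve the system with input $\tilde m$. Its force and torque are bounded in $L^\infty L^p$. So \eqref{eq:micro} has a solution $u,w\in\mathcal X_T$, and \eqref{eq:microenergy} and Lemma~\ref{lem:micro} with $U=0$ give
\[
\int_0^T\big(\norm{\nabla u}_\infty+\norm w_{1,p}\big)\,dt\le CT^{\frac12-\frac1p}.
\]
Here $C$ depends only on the bounds listed in the statement. By \eqref{eq:W1p}, the solution of \eqref{eq:frozen} belongs to $C([0,T];W^{1,p})$ and satisfies
\[
\norm{m(t)}_{1,p}\le\big(\norm{m_0}_{1,p}+CT\big)\exp\big(CT^{\frac12-\frac1p}\big).
\]
For small $T$, the map $\tilde m\mapsto m$ therefore sends $\mathcal B$ into itself, and it is a contraction by Lemma~\ref{lem:stab}. Its fixed point is a strong solution.
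\end{proof}

\end{document}
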